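\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\backslash}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\Vram}{V_{\mathrm{ram}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
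\newtheorem{definition}[proposition]{Definition}

\title{The fine geometric expansion for covering groups\\ through an isogeny of the centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.-W.~Li's fine expansion of the geometric side of the trace formula for covers of connected reductive groups. Each term descends to a group isogenous to a centralizer, on which both the cover and the commutator character disappear. Arthur's theorems on unipotent elements then apply as stated. The coefficients come out as finite Fourier transforms of Arthur's coefficients.
\end{abstract}

\begin{flushleft}
\small MSC classification: \textbf{11F72}, 11F70.
\end{flushleft}

\tableofcontents

\section{Introduction}

\paragraph{Motivation}
The geometric side $J=\sum_\fo J_\fo$ of the trace formula is defined by truncated adelic integrals. To make it invariant, or to compare it with another trace formula, one must first express it by local distributions. Arthur did this for a connected reductive group $G$ over a number field $F$ in \cite{Ar85,Ar86,Ar88}. Li \cite[Th\'eor\`eme 6.5.9]{Li14} did it for a finite central cover $\tilde G$ of $G(\A)$, and his formula underlies the later stabilization for metaplectic groups \cite{Li21}. It reads
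\[
J(f)=\sum_{M\in\cL(M_0)}\frac{|W_0^M|}{|W_0^G|}\sum_{\gamma\in(M(F))^{K,\mathrm{good}}_{M,S}}a^{\tilde M}(S,\tilde\gamma_S)\,J_{\tilde M}(\tilde\gamma_S,f),
\]
where $S$ is a large finite set of places, $a^{\tilde M}$ is a global coefficient and $J_{\tilde M}$ is a weighted orbital integral. We reprove this formula, with the same coefficients, as Theorem \ref{thm:main}.

\paragraph{Covers}
Elements that commute in $G(\A)$ need not commute in $\tilde G$. Descent at a semisimple element $\sigma\in G(F)$ therefore leads to the unipotent term of the centralizer $G_\sigma$ twisted by the commutator character $\omega=[\cdot,\sigma]$. Li meets this by rebuilding the unipotent theory with a character \cite[\S5]{Li14}. He goes back through the proofs of \cite{Ar85,Ar88}, establishes non-invariance, induction, descent and splitting formulas, and uses them to control the coefficients under changes of $S$ and of the compact subgroups. A cocycle then accounts for the choice of a representative $\gamma$.

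\paragraph{Geometric refinement}
Three observations let us omit that development.
\begin{enumerate}
\item There is a central isogeny $\pi:G'\to G_\sigma$ with $\omega\circ\pi=1$. We descend directly to $G'$. The character survives only in an outer integral, where it is a harmless factor.
\item One identity between characteristic functions of cones (Lemma \ref{lem:cones}) gives both the global and the local descent, and it produces the same test functions in each. Applied to $G_\sigma$ itself, the resulting formula also identifies Li's coefficients.
\item We may enlarge $S$ until finitely many groups have class number one. Then the admissible representatives of a semisimple class are conjugate over the $S$-integers, and no cocycle arises.
\end{enumerate}

Our main inputs are two theorems of Arthur about unipotent elements of linear groups, with no cover and no character. They are stated in \S\ref{sec:quoted}, and we do not reprove them. We take definitions from \cite{Li14}, but no results, and we do not use the twisted trace formula. We do not recover those auxiliary results of \cite{Li14} that the formula does not need, such as the existence of the twisted coefficients for small $S$.

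\paragraph{Earlier work}
The statement, the role of $[\cdot,\sigma]$ and the notion of a good element come from \cite{Li14}. Section \ref{sec:coarse} is Arthur's argument from \cite[\S\S7--8]{Ar78}, written out for covers. The descent is modelled on \cite[\S\S3--6]{Ar86} and \cite[\S8]{Ar88}. Comparing the unipotent terms of two groups by Fourier analysis on a finite quotient goes back to Labesse and Langlands \cite{LL79}. The closest result to our formula \eqref{eq:b} is due to Waldspurger \cite[VII.4.3]{MW16}, who compares the twisted unipotent coefficients of a group with those of an algebraic covering group. There the twisted expansion is available beforehand. Here the comparison is used to prove it.

\paragraph{Structure of this article}
Section \ref{sec:covers} describes the covers and the isogeny, and \S\ref{sec:comb} contains the combinatorics. In \S\ref{sec:coarse} we prove that the coarse terms converge and replace their kernel. The descent is carried out in \S\ref{sec:descent}. In \S\ref{sec:fine} we identify the coefficients and collect the terms.

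\paragraph{Conventions}
Algebraic subgroups are defined over $F$. We fix a minimal Levi subgroup $M_0$, a minimal parabolic subgroup $P_0\supset M_0$, and a maximal compact subgroup $K=\prod_vK_v$ of $G(\A)$ in good position relative to $M_0$. The symbols $\cL(M)$, $\cP(M)$, $\cF(M)$, $P=M_PU_P$, $A_M$, $A_{M,\infty}$, $\fa_P^Q$, $\Delta_P^Q$, $H_P$, $\delta_P$, $W_0^M$ and $D^G$ have their usual meaning \cite{Ar05}. Put $d_P^Q=\dim\fa_P^Q$ and $d_P=d_P^G$. A Weyl-invariant inner product on $\fa_{M_0}$ fixes the measures on its subspaces, and $X_P$ is the orthogonal projection of $X$ to $\fa_P$.

We write $G^\gamma$ for the centralizer of $\gamma$, $G_\gamma$ for its identity component, and $\cU_G$ for the unipotent variety. A semisimple $\sigma\in M(F)$ is \emph{elliptic} in $M$ if $A_{M_\sigma}=A_M$. Put $[G]=G(F)A_{G,\infty}\bs G(\A)$. For a unipotent group $U$, the quotient $[U]=U(F)\bs U(\A)$ has volume $1$.

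For a finite set $S$ of places containing the archimedean ones, $\A=F_S\times F^S$ and $\cO_S$ is the ring of $S$-integers. For $g\in G(F)$, ``$g\in K^S$'' refers to the component of $g$ outside $S$. Measures on a group over $\A$ and over $F_S$ are matched by giving volume $1$ to its intersection with $K^S$. When $K_v$ is the group of $\cO_v$-points of a reductive model, a Levi subgroup is in good position relative to $K_v$ exactly when it extends to a Levi subgroup of the model.

\section{Covers}\label{sec:covers}

\subsection{The adelic case}
A \emph{cover} is a central extension $1\to\mu_m\to\tilde G\xrightarrow{\mathbf p}G(\A)\to1$ of topological groups, glued from its local fibres, with the following data:
\begin{itemize}
\item a splitting over $G(F)$;
\item a finite set $\Vram$ containing the archimedean places and the places dividing $m$, outside which $G$ has a reductive model with $K_v=G(\cO_v)$;
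\item a continuous splitting over $K^{\Vram}$.
\end{itemize}
All the covers of \cite[\S3.3]{Li14} are of this kind. We omit the splittings from the notation.

For $S\supset\Vram$ we have $\mathbf p^{-1}(G(F_S)\times K^S)=\tilde G_S\times K^S$, where $\tilde G_S=\mathbf p^{-1}(G(F_S))$. If $\sigma\in G(F)\cap K^S$, we denote by $\tilde\sigma_S$ the first component of its lift.

A function $f$ is \emph{anti-genuine} if $f(\varepsilon\tilde x)=\varepsilon^{-1}f(\tilde x)$ for $\varepsilon\in\mu_m$. An anti-genuine $f_S\in C_c^\infty(\tilde G_S)$ defines a function $f$ on $\tilde G$, equal to $f_S\otimes1$ on $\tilde G_S\times K^S$ and to $0$ elsewhere. We say that $f$ is \emph{unramified outside $S$}. Test functions on $\tilde G^1=\mathbf p^{-1}(G(\A)^1)$ are extended to $\tilde G=\tilde G^1\times A_{G,\infty}$ by a fixed bump function on $A_{G,\infty}$, equal to $1$ near $1$. This choice affects none of the distributions below.

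\subsection{The unipotent splitting}
The cover splits canonically over $U(\A)$ for every unipotent subgroup $U$, compatibly with conjugation \cite[Appendice I]{MW94}. The lift of a unipotent element $u$ is the $m$-th power of any lift of $u^{1/m}$. It therefore agrees with the lifts over $G(F)$ and over $K^{\Vram}$.

The same recipe works near the unipotent set. Fix a faithful representation of $G$. Let $\Omega\subset G(F_S)$ consist of the elements whose eigenvalues, at every place of $S$, are within a small distance of $1$. For $g\in\Omega$, let $s(g)$ be the $m$-th power of any lift of $\exp(m^{-1}\log g)$. Then $s:\Omega\to\tilde G_S$ is a smooth section that commutes with conjugation.

For $a\in A_M(F_S)$ near $1$, the element $s(a)$ is central in $\tilde M_S$, being the $m$-th power of a lift of a central element. Moreover $s(au)=s(a)u$ for $u\in\cU_M(F_S)$, because the lifts of $a^{1/m}$ and $u^{1/m}$ commute.

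\subsection{Commutators}
For commuting $x,y\in G(\A)$ put $[x,y]=\tilde x^{-1}\tilde y^{-1}\tilde x\tilde y\in\mu_m$. If $\sigma\in G(F)$ is semisimple, $[\cdot,\sigma]$ is a character of $G_\sigma(\A)$ of finite order. It is \emph{automorphic}, that is, trivial on $G_\sigma(F)$. For anti-genuine $f$, for $h\in G_\sigma(\A)$, and for any $\tilde g\in\tilde G$, we have
\begin{equation}\label{eq:comm}
f(x^{-1}h^{-1}\sigma\tilde g\,hx)=[h,\sigma]\,f(x^{-1}\sigma\,h^{-1}\tilde gh\,x).
\end{equation}

\begin{lemma}\label{lem:isogeny}
Let $\omega$ be an automorphic character of finite order $n$ of a connected reductive group $L$. There is a central isogeny $\pi:L'\to L$ of connected groups such that $\omega\circ\pi$ is trivial on $L'(\A)$.
\end{lemma}
\begin{proof}
Let $L_{\mathrm{SC}}$ be the simply connected cover of the derived group, and $Z$ the connected centre. Take $L'=L_{\mathrm{SC}}\times Z$ and $\pi(g,z)=gz^n$. Clearly $\omega\circ\pi$ is trivial on $Z(\A)$. At a finite place $v$ where $L_{\mathrm{SC}}$ splits, $L_{\mathrm{SC}}(F_v)$ is generated by root subgroups. These are divisible, so $\omega\circ\pi$ is trivial on $L_{\mathrm{SC}}(F_v)$. By strong approximation \cite[Theorem 7.12]{PR94}, $L_{\mathrm{SC}}(F)L_{\mathrm{SC}}(F_v)$ is dense in $L_{\mathrm{SC}}(\A)$.
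\end{proof}

\section{Combinatorics}\label{sec:comb}

\subsection{Convex analysis}
Let $\hat\tau_P^Q$ be Arthur's characteristic function of the obtuse cone, and put $\hat\tau_P=\hat\tau_P^G$. By \cite[\S2]{Ar81},
\begin{equation}\label{eq:Gamma}
\hat\tau_P(X-Y)=\sum_{Q\supset P}(-1)^{d_Q}\,\hat\tau_P^Q(X)\,\Gamma_Q(X,Y).
\end{equation}
Here $\Gamma_Q(X,Y)$ depends only on the projections of $X$ and $Y$ to $\fa_Q^G$. It is bounded and compactly supported in $X\in\fa_Q^G$, locally uniformly in $Y$. The integral
\[
p_Q(Y)=\int_{\fa_Q^G}\Gamma_Q(X,Y)\,dX
\]
is a polynomial in $Y$.

Let $C$ be a relatively open convex polyhedral cone and $X$ a vector. Put $e(C,X)=(-1)^{\dim C}$ if $\langle X,\cdot\rangle\ge0$ on $C$, and $e(C,X)=0$ otherwise. We use the following classical fact.

\begin{lemma}\label{lem:euler}
If $C$ is a finite disjoint union of such cones $C_i$, then $e(C,X)=\sum_ie(C_i,X)$.
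\end{lemma}
\begin{proof}
The Euler characteristic with compact supports is additive, so it suffices to see that $e(C,X)$ is that of $C\cap\{\langle X,\cdot\rangle\ge0\}$. This is clear if that set is $C$ or is empty. Otherwise it is the union of two relatively open cones, of dimensions $\dim C$ and $\dim C-1$.
\end{proof}

Let $C_P^Q\subset\fa_P^Q$ be the open cone where the roots in $\Delta_P^Q$ are positive. For $X$ outside finitely many hyperplanes, $e(C_P^Q,X)=(-1)^{d_P^Q}\hat\tau_P^Q(X)$.

A family of points $Y_P\in\fa_P$ is \emph{compatible} if $(Y_P)_Q=Y_Q$ whenever $P\subset Q$. A compatible family indexed by $\cF(M)$ is the same thing as a $(G,M)$-orthogonal set. Let $\vol_M^G(Y)$ be the number that Arthur attaches to the $(G,M)$-family $e^{\lambda(Y_P)}$. Then
\begin{equation}\label{eq:vol}
\vol_M^G(Y)=\int_{\fa_M^G}\ \sum_{P\in\cF(M)}(-1)^{d_P}\hat\tau_P(X-Y_P)\,dX .
\end{equation}
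Indeed, for fixed $Q$ the cones $C_P^Q$ with $M\subset P\subset Q$ partition $\fa_M^Q$. So by \eqref{eq:Gamma} and Lemma \ref{lem:euler}, the integrand equals $\sum_{Q\in\cP(M)}\Gamma_Q(X,Y_Q)$ almost everywhere. Its integral is $\vol_M^G(Y)$ by \cite[Lemma 2.2, Corollary 6.4]{Ar81}. In particular, translating all the $Y_P$ by one vector does not change the volume.

\subsection{Passage to a centralizer}\label{sec:centralizer}
Let $\sigma\in G(F)$ be semisimple, and let $M_1$ be the centralizer in $G$ of a maximal split torus of $G_\sigma$. That torus is $A_{M_1}$. After conjugating $\sigma$ we may assume $M_1\supset M_0$.

Let $\pi:G'\to G_\sigma$ be a central isogeny of connected groups. For a subgroup $P\subset G$ write $P'=\pi^{-1}(P\cap G_\sigma)$. Then $M_1'$ is a minimal Levi subgroup of $G'$. Through $\pi$ we identify $\fa_{M_1'}$ with $\fa_{M_1}$ and $\cU_{G'}$ with $\cU_{G_\sigma}$, and we regard $A_{G,\infty}$ as a subgroup of $G'(\A)$.

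If a parabolic subgroup $P$ contains $\sigma$, then $P'$ is parabolic in $G'$. It contains $M_1'$ if and only if $P\in\cF(M_1)$. Indeed, if $P$ contains $\sigma$ and $A_{M_1}$, so does one of its Levi components, and the split centre of that component lies in $A_{M_1}$ by maximality. Put
\[
\cL^\sigma=\{M\in\cL(M_1):\fa_M=\fa_{M'}\},\qquad\cF^\sigma=\{Q\in\cF(M_1):\fa_Q=\fa_{Q'}\}.
\]
The map $M\mapsto M'$ is a bijection from $\cL^\sigma$ onto $\cL^{G'}(M_1')$.

\begin{lemma}[cf.\ {\cite[\S\S4--5]{Ar86}}]\label{lem:cones}
Let $R\in\cF^{G'}(M_1')$, and let $(Y_P)_{P\in\cF(M_1)}$ be compatible. For $X\in\fa_R$ outside a finite union of hyperplanes, which contain $\fa_G$ and do not depend on $Y$,
\[
\sum_{P:\,P'=R}(-1)^{d_P}\hat\tau_P(X-Y_P)=\sum_{Q\in\cF^\sigma:\,Q'\supset R}(-1)^{d_R^{Q'}}\hat\tau_R^{Q'}(X)\,\Gamma_Q(X,Y_Q).
\]
\end{lemma}
\begin{proof}
Expand the left side by \eqref{eq:Gamma}. For $Q\in\cF(M_1)$ with $Q'\supset R$, the coefficient of $\Gamma_Q(X,Y_Q)$ is $\sum e(C_P^Q,X)$, summed over the $P\subset Q$ with $P'=R$. The root hyperplanes of $M_Q'$ are among those of $M_Q$. Hence these cones partition $C_R^{Q'}+(\fa_{Q'}\cap\fa_Q^\perp)$. By Lemma \ref{lem:euler}, the coefficient is $e(C_R^{Q'},X)$ if $\fa_{Q'}=\fa_Q$. Otherwise the cone contains a line, and the coefficient vanishes for generic $X$.
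\end{proof}

\section{The coarse trace formula}\label{sec:coarse}

\subsection{The truncated kernel}
Let $T\in\fa_{M_0}$. If $P=\delta^{-1}P_1\delta$ with $P_1$ standard and $\delta\in G(F)$, put $\hat\tau_P^T(x)=\hat\tau_{P_1}(H_{P_1}(\delta x)-T)$. For given $x$, this vanishes for all but finitely many $P$ \cite[Lemma 5.1]{Ar78}.

Arthur's point $T_0$ \cite[\S1]{Ar81} satisfies
\[
H_{wPw^{-1}}(\hat wx)-T_0=w(H_P(x)-T_0)\qquad(P\in\cP(M_0))
\]
for every $w\in W_0^G$ with representative $\hat w\in G(F)$. Hence for $P\in\cF(M_0)$ we have $\hat\tau_P^T(x)=\hat\tau_P(H_P(x)-T(P))$, where $(T(P))_P$ is a compatible family. It is affine in $T$, and $T_0(P)=(T_0)_P$.

Let $\fo\subset G(F)$ consist of the elements whose semisimple part is $G(F)$-conjugate to $\sigma$. For $f\in C_c^\infty(\tilde G)$ put
\[
\bk_P(x)=\sum_{\gamma\in M_P(F)\cap\fo}\int_{U_P(\A)}f(x^{-1}\gamma nx)\,dn,\qquad
\bk_\fo^T(x)=\sum_P(-1)^{d_P}\hat\tau_P^T(x)\,\bk_P(x),
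\]
where $P$ runs over all parabolic subgroups. We shall see that $J_\fo^T(f)=\int_{[G]}\bk_\fo^T$ converges for sufficiently regular $T$ and is a polynomial in $T$. By definition, $J_\fo(f)$ is the value of this polynomial at $T_0$, and $J(f)=\sum_\fo J_\fo(f)$. For $\sigma=1$ we write $\unip$ in place of $\fo$.

\subsection{The modified kernel}
For a semisimple $\tau\in\fo$ and a parabolic subgroup $R$ of $G_\tau$, put
\[
\bk_{\tau,R}(x)=\sum_{u\in\cU_{M_R}(F)}\int_{U_R(\A)}f(x^{-1}\tau unx)\,dn .
\]
Let $\bj_P=\sum_\tau\bk_{\tau,P\cap G_\tau}$, summed over the semisimple $\tau\in\fo\cap P(F)$. Define $\bj_\fo^T$ like $\bk_\fo^T$, with $\bj_P$ in place of $\bk_P$. Then
\begin{equation}\label{eq:jsigma}
\bj_\fo^T(x)=\sum_{\delta\in G^\sigma(F)\bs G(F)}\bj_\sigma^T(\delta x),\qquad
\bj_\sigma^T(x):=\sum_{P\ni\sigma}(-1)^{d_P}\hat\tau_P^T(x)\,\bk_{\sigma,P\cap G_\sigma}(x).
\end{equation}

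We need three facts from \cite{Ar78}, which concern only $G$. Let $\Delta\subset G(\A)$ be compact and let $T$ be sufficiently regular relative to $\Delta$. For standard $P_1\subset P_2$, write $U_i=U_{P_i}$. Let $E_{12}$ be the characteristic function on $P_1(F)U_1(\A)A_{G,\infty}\bs G(\A)$ that Arthur writes as $F^{P_1}(x,T)\sigma_1^2(H_{P_1}(x)-T)$.
\begin{description}
\item[(R1)] \cite[\S6]{Ar78}. For standard $P$,
\[
\hat\tau_P^T(x)=\sum_{P_1\subset P\subset P_2}\ \sum_{\delta\in P_1(F)\bs P(F)}E_{12}(\delta x).
\]
Modulo $P_1(F)A_{G,\infty}$, a point in the support of $E_{12}$ has the form $uay$, with $u\in U_1(\A)$, $a\in A_{P_1,\infty}\cap G(\A)^1$, and $y$ in a fixed compact subset of $M_{P_1}(\A)^1K$. The vector $X=H_{P_1}(a)$ satisfies $\alpha(X)>0$ for $\alpha\in\Delta_{P_1}^{P_2}$. Also $\|X\|\le C(1+t)$, where $t$ is the largest of these $\alpha(X)$, and $t=0$ if there are none.
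\item[(R2)] \cite[proof of Theorem 7.1]{Ar78}. Let $E_{12}(x)\ne0$, $P_1\subset P\subset P_2$ and $\gamma\in P(F)$. If $x^{-1}\gamma U_P(\A)x$ meets $\Delta$, then $\gamma\in P_1(F)$.
\item[(R3)] \cite[\S2]{Ar78}. Let $\gamma\in M_P(F)$ have semisimple part $\gamma_s$, and let $V=U_P\cap G_{\gamma_s}$. The map $(n,u)\mapsto u^{-1}\gamma nu$ induces an isomorphism of varieties $V\times^VU_P\to\gamma U_P$, which preserves the adelic measures.
\end{description}

\begin{proposition}[cf.\ {\cite[Theorems 7.1 and 8.1]{Ar78}}]\label{prop:kernel}
Let $f$ be supported over $\Delta$. Then $\bk_\fo^T$ and $\bj_\fo^T$ are integrable on $[G]$ and have the same integral. Their $L^1$-norms stay bounded when $f$ runs over a bounded set of such functions.
\end{proposition}
\begin{proof}
By (R1), the integral of $\bk_\fo^T$ is the sum over $P_1\subset P_2$ of
\[
\int_{P_1(F)A_{G,\infty}\bs G(\A)}E_{12}(x)\sum_{P_1\subset P\subset P_2}(-1)^{d_P}\bk_P(x)\,dx,
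\]
and likewise for $\bj$, provided that these integrals converge absolutely. By (R3) and the equivariance of the unipotent splitting, $\bk_P$ is the average of $\bj_P$ over $[U_P]$. So $\bk_P$ and $\bj_P$ have the same average over $[U_1]$, and only the convergence needs proof.

By (R2) and (R3), on the support of $E_{12}$ the alternating sum has the form
\[
\sum_{\gamma\in M_{P_1}(F)\cap\fo}\ \sum_{\eta\in V(F)\bs U_1(F)}\Theta(\eta x),
\]
where
\[
\Theta(x)=\sum_{P_1\subset P\subset P_2}(-1)^{d_P}\sum_{\nu\in V(F)/V_P(F)}\int_{V_P(\A)}f(x^{-1}\gamma\nu nx)\,dn .
\]
Here $V=U_1$ in the case of $\bk$, $V=U_1\cap G_{\gamma_s}$ in the case of $\bj$, and $V_P=V\cap U_P$. Write $x=uay$ as in (R1). Since $y$ stays in a compact set, only finitely many $\gamma$ occur. The Haar measure contributes the factor $\delta_{P_1}(a)^{-1}$, and $e^{-t}$ is integrable over the range of $X$. So it suffices to show that
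\begin{equation}\label{eq:estimate}
\int_{V(F)\bs U_1(\A)}|\Theta(uay)|\,du\ll\delta_{P_1}(a)\,e^{-t}.
\end{equation}

Put $u=v\,awa^{-1}$, with $v\in[V]$ and $w\in V(\A)\bs U_1(\A)$. The Jacobian is $\delta_{P_1}(a)/\delta_V(a)$, where $\delta_V(a)$ is the modulus of $\Ad a$ on $V(\A)$. By (R3), the support of $f$ confines $w$ to a fixed compact set. Since $\Theta$ is left invariant under $V(F)V_{P_2}(\A)$, we may take $v$ in a fixed compact subset of $(V\cap M_{P_2})(\A)$. Then $a^{-1}va$ stays bounded. Thus $uay=az$, with $z$ in a fixed compact set.

Let $\mathfrak v$ and $\mathfrak v_P$ be the Lie algebras of $V$ and $V_P$. The functions $\varphi_z(Y)=f(z^{-1}\gamma\exp(Y)z)$ form a bounded subset of $C_c^\infty(\mathfrak v(\A))$. The element $a$ commutes with the lift of $\gamma$, because $A_{P_1,\infty}$ is connected. Poisson summation therefore gives
\[
\Theta(az)=\delta_V(a)\sum_{P_1\subset P\subset P_2}(-1)^{d_P}\sum_{\xi\in\mathfrak v_P^\perp(F)}\hat\varphi_z(\xi\circ\Ad a).
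\]
If $P_1=P_2$, only $\xi=0$ occurs. Otherwise $\xi$ survives the alternating sum only if, for every $\alpha\in\Delta_{P_1}^{P_2}$, it has a nonzero component whose weight involves $\alpha$. The contributing $\xi$ lie in a fixed lattice. So their archimedean norms satisfy
\[
\|\xi\circ\Ad a\|\gg\max\bigl(\|\xi\|,\,e^{t/[F:\mathbb Q]}\bigr).
\]
The rapid decay of $\hat\varphi_z$ yields $|\Theta(az)|\ll\delta_V(a)e^{-t}$, which proves \eqref{eq:estimate}. All the constants are uniform on bounded sets of functions $f$.
\end{proof}

\section{Descent to the isogenous group}\label{sec:descent}

In this section we carry along an automorphic character $\chi$ of $G(\A)$ of finite order. We shall use two cases: $\chi=1$ on a cover, and arbitrary $\chi$ on a trivial cover with $\sigma=1$.

\subsection{Weighted orbital integrals}
Let $M\in\cL(M_0)$ and $\gamma=\sigma u$, with $\sigma\in M(F)$ semisimple and $u\in\cU_{M_\sigma}(F_S)$. Let $a\in A_M(F_S)$ be small and in general position. Arthur's $(G,M)$-family $r_P(\lambda,\gamma,a)$ comes from the orthogonal set
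\begin{equation}\label{eq:rho}
\rho_P(\gamma,a)=\tfrac12\sum_{v\in S}\sum_\beta\log|a_v^\beta-a_v^{-\beta}|_v\ \rho(\beta,u_v)\beta^\vee\qquad(P\in\cP(M));
\end{equation}
see \cite[\S5]{Ar88}, \cite[\S18]{Ar05} or \cite[II.1.2]{MW16}. Here $\beta$ runs over the reduced roots in $P\cap G_\sigma$ of the split centre of $M_\sigma$ over $F_v$, and $\beta^\vee$ is projected to $\fa_M$. The vector $\rho(\beta,u_v)\beta^\vee$ depends only on the class of $u_v$. It is defined through the adjoint group of the Levi subgroup of $G_\sigma$ attached to $\beta$.

By the product formula \cite[Corollary 6.5]{Ar81}, the usual weight is
\[
w_M^G(\gamma,a,x):=\sum_{L\in\cL(M)}r_M^L(\gamma,a)\,v_L(x)=\vol_M^G\bigl(\rho_P(\gamma,a)-H_P(x)\bigr).
\]
It is left invariant under $M(F_S)$.

\begin{definition}[cf.\ {\cite[\S\S5.3, 6.3]{Li14}}]
Let $\tilde\gamma\in\tilde M_S$ lift $\gamma$, and fix a Haar measure on $M_\gamma(F_S)$. If $\chi\cdot[\cdot,\gamma]$ is trivial on $M_\gamma(F_S)$, put
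\begin{equation}\label{eq:woi}
J_{\tilde M}^\chi(\tilde\gamma,f_S)=\lim_{a\to1}|D^G(a\gamma)|^{1/2}\int_{M_\gamma(F_S)\bs G(F_S)}\chi(x)\,f_S(x^{-1}s(a)\tilde\gamma x)\,w_M^G(\gamma,a,x)\,dx,
\end{equation}
when the limit exists. Otherwise put $J_{\tilde M}^\chi(\tilde\gamma,f_S)=0$. Call $\gamma$ \emph{good} if $\chi\cdot[\cdot,\gamma]$ is trivial on the full centralizer $M^\gamma(F_S)$.
\end{definition}

For fixed $a$ the integral converges absolutely, as one sees on $G(F_S)$ with $|f_S|$. Translating $x$ on the left by $M^\gamma(F_S)$ shows that it vanishes unless $\gamma$ is good. We omit $\chi$ when it is trivial, and we drop the tildes when the cover is trivial.

\subsection{Results on linear groups}\label{sec:quoted}
Let $L$ be a connected reductive group, with a minimal Levi subgroup $L_0$ and a maximal compact subgroup $K_L$ in good position, hyperspecial outside $S$. Extend functions $\phi\in C_c^\infty(L(F_S))$ by the characteristic function of $K_L^S$. Let $(\cU_L(F))_S$ be the finite set of $L(F_S)$-conjugacy classes that meet $\cU_L(F)$.
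\begin{description}
\item[(A1)] \cite[Theorem 5.2]{Ar88}. For $M\in\cL^L(L_0)$ and unipotent $u\in M(F_S)$, the limit defining $J_M^L(u,\phi)$ exists.
\item[(A2)] \cite[\S2]{Ar81}, \cite[Theorem 8.1]{Ar85}; see also \cite[Theorem 19.1]{Ar05}. The integral $J^{L,T}_\unip(\phi)$ is a polynomial in $T$. Its value $J^L_\unip(\phi)$ at $T_0$ does not depend on the minimal parabolic subgroup, and
\[
J^L_\unip(\phi)=\sum_{M\in\cL^L(L_0)}\frac{|W_0^M|}{|W_0^L|}\sum_{u\in(\cU_M(F))_S}a^M(S,u)\,J_M^L(u,\phi).
\]
The numbers $a^M(S,u)$ are attached to $(M,L_0,K_L\cap M(\A))$ and do not depend on $L$. The point $T_0$ of a Levi subgroup is the projection of that of $L$.
\end{description}
The coefficient $a^M(S,u)$ is proportional to the measure on $M_u(F_S)$, and its product with $J_M^L(u,\phi)$ is independent of that measure. The same will hold on covers, so we omit the dots by which \cite{Li14} records these measures.

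We also quote three statements about supports.
\begin{description}
\item[(B1)] \cite[Lemma 2.1]{Ar88}. If $\Omega$ is small enough, then for compact $\Delta\subset G(F_S)$ the $y$ such that $y^{-1}\sigma(\Omega\cap G_\sigma(F_S))y$ meets $\Delta$ lie in a compact subset of $G_\sigma(F_S)\bs G(F_S)$.
\item[(B2)] \cite[Lemma 6.1]{Ar86}. For almost all $v$, if $x^{-1}\sigma\,\cU_{G_\sigma}(F_v)x$ meets $K_v$, then $x\in G_\sigma(F_v)K_v$.
\item[(B3)] \cite[Lemma 9.1]{Ar86}. Only finitely many classes $\fo$ have an element that is $G(\A)$-conjugate into a given compact set.
\end{description}

\subsection{Large sets of places}
Take $\sigma$ and $M_1$ as in \S\ref{sec:centralizer}, and put $\omega=\chi\cdot[\cdot,\sigma]$ on $G_\sigma(\A)$. Fix a central isogeny $\pi:G'\to G_\sigma$ with $\omega\circ\pi=1$, which exists by Lemma \ref{lem:isogeny}. Fix a maximal compact subgroup $K'$ of $G'(\A)$ in good position relative to $M_1'$, and let $T_0'$ be the corresponding point.

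\begin{definition}
The set $S\supset\Vram$ is \emph{large} for these data if the following hold.
\begin{description}
\item[(S1)] We have $\sigma\in K^S$, the character $\chi$ is trivial on $K^S$, and $D^G(\sigma)$ is a unit outside $S$.
\item[(S2)] The map $\pi$ extends to a central isogeny of reductive $\cO_S$-group schemes, in which $M_1'$ and $M_{1,\sigma}$ extend to Levi subgroups. Their groups of $\cO_v$-points are $K'_v$ and $K_v\cap G_\sigma(F_v)$. In particular $K_v'=\pi^{-1}(K_v)$ for $v\notin S$.
\item[(S3)] Statement (B2) holds at all $v\notin S$, for every $M\in\cL(M_1)$ in place of $G$.
\item[(S4)] Let $L\supset M_{1,\sigma}$ be a Levi subgroup of $G_\sigma$, and $R\supset M_{1,\sigma}$ a parabolic subgroup of $L$, possibly $L$ itself. Then $R(F^S)=R(F)\,(K^S\cap R(F^S))$, and similarly for $R'$ and $K'$.
\end{description}
\end{definition}

Every $S$ containing a certain finite set is large. This follows from spreading out, from (B2), and from the finiteness of class numbers \cite[Theorem 5.1]{PR94}. Assume from now on that $S$ is large.

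\begin{lemma}\label{lem:arith}
Let $L\supset M_{1,\sigma}$ be a Levi subgroup of $G_\sigma$.
\begin{enumerate}
\item The number $\kappa=|(\ker\pi)(F)|\big/[L(\cO_S):\pi L'(\cO_S)]$ does not depend on $L$.
\item Every minimal Levi subgroup of $L$ in good position relative to $K^S\cap L(F^S)$ is conjugate to $M_{1,\sigma}$ under $L(\cO_S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The index is finite because isogenies preserve $S$-arithmetic groups \cite[Theorem 5.9]{PR94}. Let $R\supset M_{1,\sigma}$ be a parabolic subgroup of $L$. The Iwasawa decomposition outside $S$, together with (S4), gives $L'(F)=L'(\cO_S)R'(F)$. So $L'(\cO_S)$ acts transitively on the $L(F)$-conjugates of $R$.

Apply this to $G_\sigma$ and a parabolic subgroup $R=LU$. We obtain
\[
G_\sigma(\cO_S)=\pi G'(\cO_S)\,R(\cO_S)=\pi G'(\cO_S)\,L(\cO_S),
\]
since $U(\cO_S)\subset\pi G'(\cO_S)$. Also $\pi G'(\cO_S)\cap L(\cO_S)=\pi L'(\cO_S)$. This proves the first assertion.

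For the second, take $R$ minimal in $L$. By transitivity, we may assume that the given Levi subgroup lies in $R$. It then equals $nM_{1,\sigma}n^{-1}$ for a unique $n\in U_R(F)$. For $v\notin S$, both groups extend to Levi subgroups of the $\cO_v$-group scheme $R$. These are conjugate under $U_R(\cO_v)$ \cite[XXVI, 1.8]{SGA3}, so $n\in U_R(\cO_S)$.
\end{proof}

For such an $L$, let $(\cU_L(F))_S^\omega$ consist of the classes $u\in(\cU_L(F))_S$ for which $\omega$ is trivial on $L^u(F_S)$. For $u$ in one of these classes, define
\begin{equation}\label{eq:b}
b^L(u)=\kappa\sum_{u'=lul^{-1}}\omega(l)\,a^{L'}(S,u').
\end{equation}
The sum runs over the classes $u'\in(\cU_{L'}(F))_S$ that are conjugate to $u$ by some $l\in L(F_S)$. The measure on $L_{u'}(F_S)$ is transported from $L_u(F_S)$. The measure on $L'_{u'}(F_S)$ is chosen so that, with the push-forward measure on its image, the finite quotient $\pi L'_{u'}(F_S)\bs L_{u'}(F_S)$ has total mass $1$.

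For $l\in L(F_S)$ we have $b^L(lul^{-1})=\omega(l)^{-1}b^L(u)$. On the other hand, \eqref{eq:comm} and the substitution $x\mapsto lx$ give
\begin{equation}\label{eq:equiv}
J_{\tilde M}^\chi(\tilde\sigma_S\,lul^{-1},f_S)=\omega(l)\,J_{\tilde M}^\chi(\tilde\sigma_Su,f_S)\qquad(l\in M_\sigma(F_S)).
\end{equation}
So the product $b^{M_\sigma}(u)J_{\tilde M}^\chi(\tilde\sigma_Su,f_S)$ depends only on the class of $u$.

\subsection{The descent formula}

\begin{theorem}\label{thm:descent}
Let $S$ be large, and let $f$ be anti-genuine and unramified outside $S$. The integral
\[
I^T(f)=\int_{G_\sigma(F)A_{G,\infty}\bs G(\A)}\chi(x)\,\bj_\sigma^T(x)\,dx
\]
converges absolutely for all $T$, and it is a polynomial in $T$. Moreover
\[
I^{T_0}(f)=\sum_{M\in\cL^\sigma}\frac{|W_0^{M_\sigma}|}{|W_0^{G_\sigma}|}\sum_{u\in(\cU_{M_\sigma}(F))^\omega_S}b^{M_\sigma}(u)\,J_{\tilde M}^\chi(\tilde\sigma_Su,f_S),
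\]
and the limits on the right exist.
\end{theorem}

\begin{proof}
\textbf{Unfolding.}
The function $\varphi=\chi\,\bj_\sigma^T$ is right invariant under $K^S$. By (S3) and (S4), it is supported on $G_\sigma(F)(G(F_S)\times K^S)$. So $I^T(f)$ is the integral of $\varphi$ over $G_\sigma(\cO_S)A_{G,\infty}\bs G(F_S)$. Pass to the subgroup $\pi G'(\cO_S)$, and note that $(\ker\pi)(F)\subset G'(\cO_S)$. Give $\pi G'(F_S)$ the push-forward measure, and use (S4) for $G'$ to return to the adeles. The result is
\begin{equation}\label{eq:unfold}
I^T(f)=\kappa\int_{\pi G'(F_S)\bs G(F_S)}I^T(y)\,dy,\qquad
I^T(y):=\int_{G'(F)A_{G,\infty}\bs G'(\A)}\varphi(\pi(h)y)\,dh .
\end{equation}
The same identity holds for $|\varphi|$.

\medskip\noindent\textbf{Test functions on $G'$.}
Choose a smooth conjugation-invariant function $\zeta$ on $G'(F_S)$, equal to $1$ near the unipotent set and supported in $\pi^{-1}(\Omega)$. A function of the characteristic polynomial will do. For $y\in G(F_S)$ define $\phi_y\in C_c^\infty(G'(F_S))$ by
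\[
\phi_y(g)=\chi(y)\,\zeta(g)\,f_S\bigl(y^{-1}\tilde\sigma_S\,s(\pi g)\,y\bigr).
\]
By \eqref{eq:comm} and the equality $\omega\circ\pi=1$,
\begin{equation}\label{eq:phi}
\phi_{\pi(h)y}(g)=\phi_y(h^{-1}gh)\qquad(h\in G'(F_S)).
\end{equation}
By (B1), and because $\pi G'(F_S)$ has finite index in $G_\sigma(F_S)$, all our integrals over $y$ can be taken over a fixed compact set.

For $T'\in\fa_{M_1}$, $h\in G'(\A)$ and $P\in\cF(M_1)$, put
\[
Y_P(h,y)=H_{P'}(h)_P-H_P(\pi(h)y)+T(P)-T'_P .
\]
This is a compatible family. Each $Y_P$ is left invariant under $P'(\A)$ and right invariant under $K'^S$, and so it is bounded in $h$. For $Q\in\cF^\sigma$ and $l\in M_Q'(F_S)$, put
\[
\Phi_{Q,y}(l)=\delta_{Q'}(l)^{1/2}\int_{K'_S}\int_{U_{Q'}(F_S)}\phi_y(k^{-1}lnk)\,p_Q(Y_Q(k,y))\,dn\,dk .
\]
As an element of $C_c^\infty(M_Q'(F_S))$, this is continuous in $y$ and polynomial in $(T,T')$. We use the measures on the groups $M_Q'$ given by the Iwasawa decomposition of $G'$, with $K'_S$ of volume $1$.

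\medskip\noindent\textbf{Global descent.}
Let $\bk'_R$ be the unipotent kernel on $G'$ attached to a parabolic subgroup $R$ and to $\phi_y$, extended by the characteristic function of $K'^S$. By \eqref{eq:comm}, (S1) and (S2),
\[
\chi(\pi(h)y)\,\bk_{\sigma,P\cap G_\sigma}(\pi(h)y)=\bk'_{P'}(h)\qquad(h\in G'(\A)).
\]
Fix $R_0\in\cP^{G'}(M_1')$ and sort the $P\ni\sigma$ according to $P'$. Writing $X_R(h)=H_R(h)-T'_R$, we get
\[
\varphi(\pi(h)y)=\sum_{R\supset R_0}\ \sum_{\delta\in R(F)\bs G'(F)}\bk'_R(\delta h)\sum_{P:\,P'=R}(-1)^{d_P}\hat\tau_P\bigl(X_R(\delta h)-Y_P(\delta h,y)\bigr).
\]
For almost all $h$, Lemma \ref{lem:cones} applies to every term and gives
\[
\varphi(\pi(h)y)=\sum_{\substack{Q\in\cF^\sigma\\Q'\supset R_0}}\ \sum_{\delta\in Q'(F)\bs G'(F)}\Gamma_Q\bigl(X_{Q'}(\delta h),Y_Q(\delta h,y)\bigr)\,\Xi_Q(\delta h),
\]
where
\[
\Xi_Q(h)=\sum_{R_0\subset R\subset Q'}(-1)^{d_R^{Q'}}\sum_{\delta\in R(F)\bs Q'(F)}\hat\tau_R^{Q'}(X_R(\delta h))\,\bk'_R(\delta h).
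\]
These sums are finite, because a nonzero term has $H_R(\delta h)$ in a fixed translate of the obtuse cone.

Unfold the integral of the $Q$-term to $Q'(F)A_{G,\infty}\bs G'(\A)$. Write $h=nalk$, with $n\in[U_{Q'}]$, $a\in A_{Q',\infty}/A_{G,\infty}\simeq\fa_Q^G$, $l\in M_Q'(F)\bs M_Q'(\A)^1$ and $k\in K'$. Then $\delta_{Q'}(a)^{-1}\Xi_Q(h)$ is the value at $l$ of the truncated kernel $\bk_\unip^{T'}$ on $M_Q'$, formed with the function
\[
\mu\longmapsto\delta_{Q'}(\mu)^{1/2}\int_{U_{Q'}(\A)}\phi_y(k^{-1}\mu n_1k)\,dn_1 .
\]
The integral of $\Gamma_Q$ over $a$ is $p_Q(Y_Q(k,y))$.

Take $T'$ sufficiently regular for $R_0$. Proposition \ref{prop:kernel}, applied to $M_Q'$, shows that the whole integral converges absolutely, uniformly in $y$, for any $T$. Hence so does \eqref{eq:unfold}, and
\[
I^T(y)=\sum_{Q\in\cF^\sigma:\,Q'\supset R_0}J_\unip^{M_Q',T'}(\Phi_{Q,y}).
\]
The right side is a polynomial in $(T,T')$ of bounded degree, so $I^T(f)$ is a polynomial in $T$. The left side does not involve $T'$, so the identity holds for all $T'$.

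From now on take $T=T_0$ and $T'=T_0'$. Each summand is then independent of $R_0$, and we may average over $R_0$. A given $Q'$ contains $|W_0^{M_Q'}|$ of the $|W_0^{G'}|$ possible $R_0$. Inserting (A2) for each $M_Q'$, we obtain
\begin{equation}\label{eq:global}
I^{T_0}(y)=\sum_{M\in\cL^\sigma}\frac{|W_0^{M'}|}{|W_0^{G'}|}\sum_{u\in(\cU_{M'}(F))_S}a^{M'}(S,u)\sum_{Q\in\cF^\sigma:\,Q\supset M}J_{M'}^{M_Q'}(u,\Phi_{Q,y}).
\end{equation}

\medskip\noindent\textbf{Local descent.}
Fix $M$ and $u$ in \eqref{eq:global}, and put $\gamma=\sigma u$. We claim that
\begin{equation}\label{eq:local}
J_{\tilde M}^\chi(\tilde\sigma_Su,f_S)=\int_{\pi G'(F_S)\bs G(F_S)}\ \sum_{Q\in\cF^\sigma:\,Q\supset M}J_{M'}^{M_Q'}(u,\Phi_{Q,y})\,dy .
\end{equation}
Near $1$, the map $\pi$ identifies $A_{M'}(F_S)$ with $A_M(F_S)$. By \eqref{eq:phi} and our choice of measures, the integral in \eqref{eq:woi} equals, for small $a$,
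\begin{equation}\label{eq:double}
\int_{\pi G'(F_S)\bs G(F_S)}\int_{M'_u(F_S)\bs G'(F_S)}\phi_y(h^{-1}auh)\,w_M^G(\gamma,a,\pi(h)y)\,dh\,dy .
\end{equation}
If $\omega$ is nontrivial on $M_\gamma(F_S)$, then \eqref{eq:double} vanishes, as one sees by summing first over $\pi M_u'(F_S)\bs M_\gamma(F_S)$. So it covers that case as well.

By \eqref{eq:rho}, we have $\rho_P(\gamma,a)=\rho_{P'}(u,a)$ for $P\in\cP(M)$. Put $Z_R=\rho_R(u,a)-H_R(h)$, which is a $(G',M')$-orthogonal set. Up to a translation, the orthogonal set defining the weight in \eqref{eq:double} is $(Z_{P'})_P+Y_P(h,y)$. Apply \eqref{eq:vol}, and then Lemma \ref{lem:cones} at the points $(X-Z_R)_R$. The weight becomes
\[
\sum_{Q\in\cF^\sigma:\,Q\supset M}\int_{\fa_M^G}\Gamma_Q\bigl(X-Z_{Q'},Y_Q(h,y)\bigr)\sum_{M'\subset R\subset Q'}(-1)^{d_R^{Q'}}\hat\tau_R^{Q'}(X-Z_R)\,dX .
\]
In the $Q$-term, split $\fa_M^G=\fa_M^Q\oplus\fa_Q^G$ and write $h=lnk\in M_Q'(F_S)U_{Q'}(F_S)K'_S$. The roots in $U_{Q'}$ add the same vector to $\rho_R$ for all $R\in\cP^{G'}(M')$ contained in $Q'$. So by \eqref{eq:vol} for $M_Q'$, this term is
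\[
w_{M'}^{M_Q'}(u,a,l)\;p_Q(Y_Q(k,y)).
\]

For $\mu=l^{-1}aul$, the change of variables $n^{-1}\mu n=\mu n_1$ gives
\[
|D^{G'}(\mu)|^{1/2}\int\phi_y(k^{-1}n^{-1}\mu nk)\,dn=|D^{M_Q'}(\mu)|^{1/2}\,\delta_{Q'}(\mu)^{1/2}\int\phi_y(k^{-1}\mu n_1k)\,dn_1 .
\]
Therefore $|D^{G'}(au)|^{1/2}$ times the inner integral in \eqref{eq:double} equals
\[
\sum_{Q\in\cF^\sigma:\,Q\supset M}|D^{M_Q'}(au)|^{1/2}\int_{M_u'(F_S)\bs M_Q'(F_S)}\Phi_{Q,y}(l^{-1}aul)\,w_{M'}^{M_Q'}(u,a,l)\,dl .
\]
By (A1), the $Q$-term tends to $J_{M'}^{M_Q'}(u,\Phi_{Q,y})$ as $a\to1$. The functions $\Phi_{Q,y}$ run over a compact set of test functions. So by the Banach--Steinhaus theorem the convergence is uniform in $y$, along any sequence $a\to1$. Finally, $|D^G(a\gamma)|/|D^{G'}(au)|$ tends to $\prod_{v\in S}|D^G(\sigma)|_v$, which is $1$ by (S1). This proves \eqref{eq:local}, including the existence of the limit.

\medskip\noindent\textbf{Conclusion.}
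Equations \eqref{eq:unfold}, \eqref{eq:global} and \eqref{eq:local} give
\[
I^{T_0}(f)=\sum_{M\in\cL^\sigma}\frac{|W_0^{M_\sigma}|}{|W_0^{G_\sigma}|}\sum_{u'\in(\cU_{M'}(F))_S}\kappa\,a^{M'}(S,u')\,J_{\tilde M}^\chi(\tilde\sigma_Su',f_S).
\]
Group the $u'$ into $M_\sigma(F_S)$-classes by means of \eqref{eq:equiv}. The classes outside $(\cU_{M_\sigma}(F))_S^\omega$ contribute $0$, and the others produce the coefficient \eqref{eq:b}.
\end{proof}

\section{The fine geometric expansion}\label{sec:fine}

From now on $\chi=1$ on $G$, so that $\omega=[\cdot,\sigma]$.

\subsection{The coefficients}
Let $(L,L_0,K_L)$ be as in \S\ref{sec:quoted}, and let $\omega$ be an automorphic character of $L$ of finite order, trivial on $K_L^S$. Let $J_\unip^{L,\omega}(\phi)$ be the value at $T_0$ of the polynomial $\int_{[L]}\omega\,\bk^T_\unip$. Li \cite[\S5.5]{Li14} defines the twisted coefficients by requiring that, for every $L_1\in\cL^L(L_0)$ and every $\phi\in C_c^\infty(L_1(F_S))$,
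\begin{equation}\label{eq:twisted}
J_\unip^{L_1,\omega}(\phi)=\sum_{L_2\in\cL^{L_1}(L_0)}\frac{|W_0^{L_2}|}{|W_0^{L_1}|}\sum_{u\in(\cU_{L_2}(F))_S^\omega}a^{L_2,\omega}(S,u)\,J_{L_2}^{L_1,\omega}(u,\phi).
\end{equation}
These equations have at most one solution. This follows by induction on $L_1$, because the distributions $J_{L_1}^{L_1,\omega}(u,\cdot)$ are nonzero measures carried by disjoint orbits.

\begin{corollary}\label{cor:coef}
Let $S$ be large for $\sigma$. Let $L\supset L_0=M_{1,\sigma}$ be a Levi subgroup of $G_\sigma$, and take $K_L^S=K^S\cap L(F^S)$. For any choice of $K_{L,S}$ in good position, the twisted coefficients exist, and $a^{L,\omega}(S,u)=b^L(u)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:descent} to the trivial cover of $L_1$, the element $1$, the character $\omega$, the isogeny $L_1'\to L_1$ and the compact group $K'\cap L_1'(\A)$. The set $S$ is large for these data, and $\bj_1^T=\bk^T_\unip$. By Lemma \ref{lem:arith} the constant $\kappa$ is unchanged. So the theorem states exactly that the $b^{L_2}$ satisfy \eqref{eq:twisted}.
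\end{proof}

\begin{definition}[cf.\ {\cite[\S6.5]{Li14}}]
Let $M\in\cL(M_0)$. To $\gamma\in M(F)$, with Jordan decomposition $\tau u$, attach the pair formed by $\tau$ and the $M_\tau(F_S)$-class of $u$. Two elements are \emph{$(M,S)$-equivalent} if their pairs are conjugate under $M(F)$.

Call $\gamma$ \emph{admissible} if $\tau\in K^S$ and the Weyl discriminant of $\tau$ is a unit outside $S$. In that case put $\tilde\gamma_S=\tilde\tau_Su$. Let $(M(F))^{K,\mathrm{good}}_{M,S}$ be the set of equivalence classes that have an admissible representative and are good in $M(F_S)$.

For an admissible representative $\gamma$, put $a^{\tilde M}(S,\tilde\gamma_S)=0$ if $\tau$ is not elliptic in $M$. Otherwise put
\[
a^{\tilde M}(S,\tilde\gamma_S)=|\Stab(\tau,u)|^{-1}\,a^{M_\tau,[\cdot,\tau]}(S,u).
\]
Here $\Stab(\tau,u)$ is the stabilizer in $M^\tau(F)/M_\tau(F)$ of the class of $u$. The twisted coefficient is formed with $K^S\cap M_\tau(F^S)$, and with any minimal Levi subgroup and any compact factor at $S$ that are in good position.
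\end{definition}

\subsection{Change of representative}

\begin{lemma}\label{lem:rep}
Let $S$ be large for $\sigma$, and let $M\in\cL^\sigma$. Let $g\in G(F)$ be such that $N=g^{-1}Mg$ lies in $\cL(M_0)$ and $\tau=g^{-1}\sigma g$ lies in $K^S$. Then the coefficients $a^{N_\tau,[\cdot,\tau]}(S,\cdot)$ exist and do not depend on the auxiliary choices. For $u\in(\cU_{M_\sigma}(F))_S^\omega$,
\[
a^{N_\tau,[\cdot,\tau]}(S,g^{-1}ug)\,J_{\tilde N}(\tilde\tau_S\,g^{-1}ug,f_S)=b^{M_\sigma}(u)\,J_{\tilde M}(\tilde\sigma_Su,f_S).
\]
\end{lemma}
\begin{proof}
The groups $M_0$ and $gM_0g^{-1}$ are conjugate under $M(F)$, and $W_0^G$ has representatives in $K$. So $g=lk$, with $l\in M(\A)$ and $k\in K$. Outside $S$, the element $l^{-1}\sigma l=k\tau k^{-1}$ lies in $K^S$. By (S3) and (S4), it follows that $g\in M_\sigma(F)K^S$ outside $S$.

The right side of the asserted identity is a class function of $u$, so we may multiply $g$ on the left by $M_\sigma(F)$. We may thus assume that $g\in G(\cO_S)$. Conjugation by $g$ now carries $K^S\cap N_\tau(F^S)$ to $K^S\cap M_\sigma(F^S)$, and $[\cdot,\tau]$ to $[\cdot,\sigma]$. It also carries $\tilde\tau_S$ exactly to $\tilde\sigma_S$, because the cover is split over both $G(F)$ and $K^S$.

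In particular $N_\tau$ has a minimal Levi subgroup in good position. Choose any such subgroup. By Lemma \ref{lem:arith}, after multiplying $g$ on the left by an element of $M_\sigma(\cO_S)$, we may assume that $g$ carries it to $M_{1,\sigma}$. Transport of structure and Corollary \ref{cor:coef} then give
\[
a^{N_\tau,[\cdot,\tau]}(S,g^{-1}ug)=b^{M_\sigma}(u).
\]
This does not depend on the choices, since $\omega$ is trivial on the image of $M_\sigma(\cO_S)$ in $M_\sigma(F_S)$.

Finally, we still have $g=lk\in M(\A)K$. So for $x\in G(F_S)$ and $P\in\cP(M)$,
\[
H_P(g_Sx)=H_M(l_S)+g\,H_{g^{-1}Pg}(x).
\]
Hence $w_N^G(g^{-1}\sigma ug,g^{-1}ag,x)=w_M^G(\sigma u,a,g_Sx)$. The substitution $x\mapsto g_S^{-1}x$ in \eqref{eq:woi} shows that the two weighted orbital integrals are equal.
\end{proof}

\subsection{The expansion}
In the formulas below, each class is represented by an arbitrary admissible element. A term with a vanishing factor is read as $0$. The proofs show that in every other term both factors have been constructed above.

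\begin{proposition}[cf.\ {\cite[Th\'eor\`eme 6.5.8]{Li14}}]\label{prop:class}
For each $\fo$ there is a finite set $S_\fo$ with the following property. If $S\supset S_\fo$, and $f$ is anti-genuine and unramified outside $S$, then
\[
J_\fo(f)=\sum_{M\in\cL(M_0)}\frac{|W_0^M|}{|W_0^G|}\sum_{\gamma\in(M(F)\cap\fo)^{K,\mathrm{good}}_{M,S}}a^{\tilde M}(S,\tilde\gamma_S)\,J_{\tilde M}(\tilde\gamma_S,f_S).
\]
The sum is finite, and its terms do not depend on the representatives.
\end{proposition}
\begin{proof}
Each $M(F)\cap\fo$ contains finitely many semisimple $M(F)$-classes. Choose $S_\fo$ so that each of them has an admissible element, and so that every $S\supset S_\fo$ is large for $\sigma$. By Proposition \ref{prop:kernel}, equation \eqref{eq:jsigma} and Theorem \ref{thm:descent}, the integral $J_\fo^T(f)$ is a polynomial in $T$, and
\begin{equation}\label{eq:JI}
J_\fo(f)=[G^\sigma(F):G_\sigma(F)]^{-1}\,I^{T_0}(f).
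\end{equation}

It remains to count one set in two ways. Let $\cX$ be the set of triples $\xi=(M,\tau,c)$, where $M$ is any Levi subgroup of $G$, the element $\tau\in M(F)\cap\fo$ is semisimple and elliptic in $M$, and $c\in(\cU_{M_\tau}(F))_S$. Every $G(F)$-orbit in $\cX$ contains a triple $(M,\sigma,u)$ with $M\in\cL^\sigma$, so there are finitely many orbits. On that orbit put
\[
t(\xi)=b^{M_\sigma}(u)\,J_{\tilde M}(\tilde\sigma_Su,f_S)
\]
if $u\in(\cU_{M_\sigma}(F))_S^\omega$, and $t(\xi)=0$ otherwise. By Lemma \ref{lem:rep} and Corollary \ref{cor:coef}, $t$ is well defined. It can be computed from any admissible representative in any $M\in\cL(M_0)$, and it vanishes on classes that are not good.

Let $B\subset G(F)$ be a subgroup that preserves a subset $\mathcal Y\subset\cX$ and contains $M_\tau(F)$ for all $(M,\tau,c)\in\mathcal Y$. Writing $B_\xi$ for the stabilizer of $\xi$, put
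\[
\Sigma(B,\mathcal Y)=\sum_{\xi\in\mathcal Y/B}\frac{t(\xi)}{[B_\xi:M_\tau(F)]}.
\]
By the orbit--stabilizer formula, replacing $B$ by a subgroup of finite index that still contains the groups $M_\tau(F)$ multiplies $\Sigma$ by that index.

First fix $M$, and let $\cX_M$ be the set of triples with this first entry. Put $n(M)=[N_G(M)(F):M(F)]$. A Levi subgroup $M\supset M_0$ has $|W_0^G|/(|W_0^M|\,n(M))$ conjugates in $\cL(M_0)$. Therefore
\begin{equation}\label{eq:count}
\Sigma(G(F),\cX)=\sum_{M/\mathrm{conj}}\frac{\Sigma(M(F),\cX_M)}{n(M)}=\sum_{M\in\cL(M_0)}\frac{|W_0^M|}{|W_0^G|}\,\Sigma(M(F),\cX_M).
\end{equation}
The $M(F)$-orbits in $\cX_M$ are the $(M,S)$-equivalence classes in $\fo$ with elliptic semisimple part, and $[M(F)_\xi:M_\tau(F)]=|\Stab(\tau,u)|$. So \eqref{eq:count} is the right side of the proposition.

Next fix $\tau=\sigma$, and let $\cX_\sigma$ be the set of triples with this second entry. Then
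\[
\Sigma(G(F),\cX)=\Sigma(G^\sigma(F),\cX_\sigma)=[G^\sigma(F):G_\sigma(F)]^{-1}\,\Sigma(G_\sigma(F),\cX_\sigma).
\]
The Levi subgroups $M$ occurring in $\cX_\sigma$ correspond bijectively to the Levi subgroups $M_\sigma$ of $G_\sigma$. The computation \eqref{eq:count}, made in $G_\sigma$, gives
\[
\Sigma(G_\sigma(F),\cX_\sigma)=\sum_{M\in\cL^\sigma}\frac{|W_0^{M_\sigma}|}{|W_0^{G_\sigma}|}\sum_ct(M,\sigma,c).
\]
This equals $I^{T_0}(f)$ by Theorem \ref{thm:descent}, and \eqref{eq:JI} completes the proof.
\end{proof}

\begin{theorem}[Li; cf.\ {\cite[Theorem 9.2]{Ar86}}]\label{thm:main}
Let $\Delta$ be a compact neighbourhood of $1$ in $G(\A)^1$. There is a finite set $S_\Delta\supset\Vram$ with the following properties.
\begin{itemize}
\item We have $\Delta\subset\Delta_{S_\Delta}\times K^{S_\Delta}$ for a compact set $\Delta_{S_\Delta}\subset G(F_{S_\Delta})$.
\item For every finite $S\supset S_\Delta$, and every anti-genuine $f\in C_c^\infty(\tilde G^1)$ that is unramified outside $S$ and supported over $\Delta_{S_\Delta}\times K^{S_\Delta}$,
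\[
J(f)=\sum_{M\in\cL(M_0)}\frac{|W_0^M|}{|W_0^G|}\sum_{\gamma\in(M(F))^{K,\mathrm{good}}_{M,S}}a^{\tilde M}(S,\tilde\gamma_S)\,J_{\tilde M}(\tilde\gamma_S,f_S).
\]
\end{itemize}
Each term is independent of the admissible representative, and almost all terms vanish.
\end{theorem}

The formula applies in particular to all such $f$ supported over $\Delta$. In \cite{Li14} the first condition is written as an equality, which amounts to replacing $\Delta$ by this product.

\begin{proof}
Choose $S_0\supset\Vram$ and a compact set $\Delta_0\subset G(F_{S_0})$ with $\Delta\subset\Delta_0\times K^{S_0}$. Let $\Delta_1$ be the product of $\Delta_0\cap G(\A)^1$ with the support of the bump function on $A_{G,\infty}$. For $P\in\cF(M_0)$, project $K_{S_0}\Delta_1K_{S_0}\cap P(F_{S_0})$ to $M_P(F_{S_0})$. Let $\Delta_2\subset G(F_{S_0})$ be a compact neighbourhood of the union of these projections.

By (B3), only finitely many classes $\fo$ have an element conjugate into $\Delta_2\times K^{S_0}$. Call these classes \emph{relevant}. Let $S_\Delta$ be the union of $S_0$ and the sets $S_\fo$ for relevant $\fo$, and put $\Delta_{S_\Delta}=\Delta_0\times\prod_{v\in S_\Delta\setminus S_0}K_v$. By Proposition \ref{prop:class}, it suffices to show that the other classes contribute nothing to either side.

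Suppose that $\bk_P(x)\ne0$ for a class $\fo$ and a standard $P$. By the Iwasawa decomposition of $x$, some $\gamma\in M_P(F)\cap\fo$ is $M_P(\A)$-conjugate into $\Delta_2\times K^{S_0}$. So $\fo$ is relevant.

Now let $\gamma=\tau u\in M(F)\cap\fo$ be admissible. Suppose that the integral in \eqref{eq:woi} is nonzero for arbitrarily small $a$. By the Iwasawa decomposition again, $a\gamma$ is $M(F_S)$-conjugate to an element that lies in one of the above projections at $S_0$, and in $K_v$ at each $v\in S\setminus S_0$. Since $a$ is small and central in $M$, the element $\gamma$ is $M(F_S)$-conjugate into $\Delta_2\times\prod_{v\in S\setminus S_0}K_v$.

Outside $S$ we have $\tau\in K_v$ for all $v$, and $u\in K_v$ for almost all $v$. At each of the remaining places, the Jacobson--Morozov theorem lets us conjugate $u$ by $M_\tau(F_v)$ to an element arbitrarily close to $1$. So $\gamma$ is conjugate into $\Delta_2\times K^{S_0}$, and again $\fo$ is relevant.

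Thus, for every other class, $J_\fo(f)=0$ and all the $J_{\tilde M}(\tilde\gamma_S,f_S)$ vanish.
\end{proof}

\end{document}
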